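\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the scaling limit of a directed polymer\\ among Poisson random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen, Song, Sun and Xu studied a $(1+1)$-dimensional directed polymer in the occupation field of a Poisson system of random walks. They proved that its rescaled partition functions converge to the Stratonovich solution of a stochastic heat equation whose noise has the heat kernel as its covariance. We give a short, self-contained proof of their theorem.

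We replace the partition function by an average over $n$ independently sampled paths. The $L^2$ error is of order $n^{-1/2}$, uniformly in the scaling parameter, and the joint limit law of the $n$ energies can be read off from Campbell's formula. A finite-dimensional Gaussian integration by parts shows that the limit solves the equation. The proof needs no chaos expansion, Besov spaces or Schauder estimates.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A directed polymer is a random walk reweighted by the energy that it collects from a random environment; see \cite{Comets} for an introduction. For an i.i.d.\ environment in dimension $1+1$, Alberts, Khanin and Quastel \cite{AKQ} found a weak disorder scaling under which the partition functions converge to the solution of the stochastic heat equation (SHE) with multiplicative space-time white noise. Their method, developed further in \cite{CSZ}, is to expand the partition function in powers of the disorder and pass to the limit term by term.

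Correlations in time can lead to other equations. Shen, Song, Sun and Xu \cite{SSSX} took as environment the occupation field of a Poisson system of independent walks, which had been studied as a catalytic medium in \cite{GdH}. They obtained a Stratonovich SHE whose noise has the heat kernel as its covariance. Later work treats time-correlated Gaussian environments \cite{RSW,Deya}, potentials generated by the exclusion process in dimensions two and three \cite{EHX,EH}, and fractional versions of the limiting equation \cite{SWY}. The purpose of this paper is to give an elementary proof of the theorem of \cite{SSSX}. We begin with the model.

\begin{definition}[Poisson field of walks]
Fix $\lambda>0$, and let $\xi(0,y)$, $y\in\Z$, be independent Poisson variables with mean $\lambda$. From each site $y$, start $\xi(0,y)$ simple symmetric random walks $Y^{y,i}$ with jump rate $1$, all independent. Set
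\[
\xi(t,x):=\sum_{y\in\Z}\sum_{i=1}^{\xi(0,y)}\1_{\{Y^{y,i}_t=x\}},\qquad \tilde\xi(t,x):=\xi(t,x)-\lambda .
\]
\end{definition}

\begin{definition}[Partition functions]
Let $S$ be a further rate $1$ simple symmetric random walk, independent of $\xi$, whose law is $\bP_{(t,x)}$ when it starts from $x$ at time $t$. For $T>0$ and $\beta\in\R$, the quenched partition functions are
\[
Z^\xi_{T,\beta}(t,x):=\bE_{(t,\lceil x\rceil)}\Big[\exp\Big(\beta\int_t^T\tilde\xi(s,S_s)\dd s\Big)\Big],\qquad t\in[0,T],\ x\in\R .
\]
\end{definition}

\noindent{\bf Scaling:} Time is measured in units of $T=\e^{-2}$ and space in units of $\e^{-1}$, and the coupling constant is $\e^{3/2}\beta$. We write $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/2t}$.

\begin{theorem}[Scaling limit, {\cite[Theorem 1.3]{SSSX}}]\label{T:main}
Let $\lambda>0$ and $\beta\in\R$. Let $\Xi$ be the centered generalized Gaussian field with $\E[\Xi(t,x)\Xi(s,y)]=p_{|t-s|}(x-y)$, and let $u$ be the Stratonovich solution of
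\begin{equation}\label{spde}
\partial_t u=\tfrac12\Delta u+\beta\sqrt\lambda\,u\,\Xi,\qquad u(0,\cdot)\equiv1 .
\end{equation}
Then, as $\e\downarrow0$, in the sense of finite-dimensional distributions,
\[
\big(Z^\xi_{\e^{-2},\,\e^{3/2}\beta}(\e^{-2}t,\e^{-1}x)\big)_{t\in[0,1],\,x\in\R}\ \Longrightarrow\ \big(u(1-t,x)\big)_{t\in[0,1],\,x\in\R}.
\]
\end{theorem}

\begin{remark}
As in \cite{SSSX}, \emph{the} Stratonovich solution means the mild solution obtained by Picard iteration, or equivalently by the Feynman--Kac formula. We prove below that both constructions are well defined, agree, and solve \eqref{spde}. Uniqueness among all mild solutions is asserted neither there nor here.
\end{remark}

The only earlier proof that we know of is the one in \cite{SSSX}. It expands the partition function in a series, and bounds the tail with the help of the Pascal principle for walks among moving traps. Convergence of each term is then deduced from convergence of the environment in weighted Besov--H\"older spaces, discrete Schauder estimates, and a local limit theorem for gradients of the transition kernel. The limiting equation is verified by Malliavin calculus. Our proof bypasses these steps, and so does not reproduce these auxiliary results. All it needs about the walk is Donsker's theorem and the simplest form of the local limit theorem.

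We work directly with the exponent in the Feynman--Kac formula. The closest precedent is the work of Gu and Bal \cite{GB}, who derive an SPDE limit from the annealed convergence of this exponent. Their potential is imaginary, so the solution is bounded and its law is determined by its moments. For real potentials, Feynman--Kac proofs have used continuity of the solution in a static one-dimensional potential \cite{PP,Lechiheb}, or a realization of a Gaussian lattice environment on the probability space of the limiting noise \cite{Deya}. Here we pass from the exponent to the partition function by sampling. The principle is classical: convergence of an exchangeable sequence is equivalent to convergence of its directing random measure \cite[Chapter 3]{Kallenberg}, and replicas are used in this way for spin glasses (see \cite{Austin}). What we add is the observation that this principle reduces Theorem~\ref{T:main} to one Poisson computation.

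\subsection{Outline of proof}\label{S:outline}

Throughout, $\P$ and $\E$ refer to the environment ($\xi$ or $\Xi$). The symbols $\bP$ and $\bE$ refer to the polymer paths, which are always independent of the environment.

By a \emph{path of length} $t\in[0,1]$ we mean a measurable map $X:[0,t]\to\R$. If $X$ takes values in $\e\Z$, its \emph{energy} is
\[
H_\e(X):=\e^{-1/2}\int_0^t\tilde\xi\big(\e^{-2}(1-s),\e^{-1}X_s\big)\dd s .
\]
Let the walk $S$ and a standard Brownian motion $B$ start from $0$ at time $0$. For $(t,x)\in[0,1]\times\R$, define the \emph{$\e$-walk from $(t,x)$} and the \emph{Brownian path from $(t,x)$} by
\[
X^\e_s:=\e\lceil\e^{-1}x\rceil+\e S_{\e^{-2}(t-s)},\qquad X^0_s:=x+B_{t-s},\qquad s\in[0,t].
\]
Both run backwards in time, and we also call $X^0$ the $0$-walk. A change of the time variable gives, for $\e>0$,
\begin{equation}\label{e:Z}
\CZ_\e(t,x):=Z^\xi_{\e^{-2},\,\e^{3/2}\beta}\big(\e^{-2}(1-t),\e^{-1}x\big)=\bE\big[e^{\beta H_\e(X^\e)}\big].
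\end{equation}
Our task is to show that $\CZ_\e$ converges to $u$.

The first step is to put $u$ in the form \eqref{e:Z}. Let $\Xi^\eta$ be the mollified noise, defined in \eqref{e:moll} below. For paths $X,X'$ of lengths $t,t'$, set
\begin{equation}\label{e:Q}
Q(X,X'):=\int_0^t\!\!\int_0^{t'}p_{|s-r|}(X_s-X'_r)\dd r\dd s\ \le\ \int_0^1\!\!\int_0^1|s-r|^{-1/2}\dd r\dd s=\frac83 .
\end{equation}

\begin{proposition}[Feynman--Kac solution]\label{P:FK}
Let $X$ be the Brownian path from $(t,x)$.
\begin{itemize}
\item[(i)] The limit $I(X):=\lim_{\eta\to0}\int_0^t\Xi^\eta(s,X_s)\dd s$ exists in $L^2(\P\otimes\bP)$. If $X^1,\dots,X^m$ are independent Brownian paths from arbitrary points, then conditionally on these paths, $(I(X^j))_{j\le m}$ is a centered Gaussian vector with covariances $Q(X^i,X^j)$.
\item[(ii)] The field $u(t,x):=\bE[e^{\beta\sqrt\lambda I(X)}]$ is a mild Stratonovich solution of \eqref{spde}. The Picard iterates for \eqref{spde} are well defined and converge to $u$ in $L^1(\P)$ at every point.
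\end{itemize}
\end{proposition}

Put $H_0:=\sqrt\lambda\,I$ and $\CZ_0:=u$, so that $\CZ_\e(t,x)=\bE[e^{\beta H_\e(X^\e)}]$ for all $\e\ge0$. The second step concerns finitely many paths in a common environment.

\begin{lemma}[Convergence of finitely many energies]\label{L:energy}
Let $(t_j,x_j)\in[0,1]\times\R$, $1\le j\le m$, be points, not necessarily distinct. For $\e\ge0$, let $X^{\e,j}$ be independent $\e$-walks from these points. Then for all $a_1,\dots,a_m\in\R$,
\begin{equation}\label{e:mgf}
\lim_{\e\downarrow0}\E\bE\Big[e^{\sum_ja_jH_\e(X^{\e,j})}\Big]=\E\bE\Big[e^{\sum_ja_jH_0(X^{0,j})}\Big]<\infty ,
\end{equation}
and $(H_\e(X^{\e,j}))_{j\le m}$ converges in law to $(H_0(X^{0,j}))_{j\le m}$ under $\P\otimes\bP$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix points $(t_i,x_i)$, $1\le i\le l$. For $\e\ge0$ and $n\ge1$, take independent $\e$-walks $X^{\e,i,j}$ from $(t_i,x_i)$, where $i\le l$ and $j\le n$. Define two random vectors in $\R^l$ by
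\[
V_\e:=\big(\CZ_\e(t_i,x_i)\big)_{i\le l},\qquad V^n_\e:=\Big(\frac1n\sum_{j=1}^ne^{\beta H_\e(X^{\e,i,j})}\Big)_{i\le l}.
\]
Given the environment, each coordinate of $V^n_\e$ is an average of $n$ i.i.d.\ variables whose mean is the corresponding coordinate of $V_\e$. Hence
\begin{equation}\label{e:sample}
\E\bE\big[|V_\e^n-V_\e|^2\big]\le\frac1n\sum_{i=1}^l\E\bE\big[e^{2\beta H_\e(X^{\e,i,1})}\big]\le\frac Cn\qquad\text{for }0\le\e\le\e_0 .
\end{equation}
The constants $C<\infty$ and $\e_0>0$ come from \eqref{e:mgf} with $m=1$, and do not depend on $n$.

Let $g:\R^l\to\R$ be bounded and $1$-Lipschitz. By \eqref{e:sample}, for $\e\le\e_0$,
\[
\big|\E[g(V_\e)]-\E[g(V_0)]\big|\le2\sqrt{C/n}+\big|\E\bE[g(V^n_\e)]-\E\bE[g(V^n_0)]\big| .
\]
For fixed $n$, the vector $V_\e^n$ is a fixed continuous function of $ln$ energies, so the last term tends to $0$ as $\e\downarrow0$ by Lemma~\ref{L:energy}. Letting $n\to\infty$ afterwards, we find that $V_\e$ converges in law to $V_0$.
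\end{proof}

\begin{remark}
The usual method of moments is not available for $\CZ_\e$ itself. For $t>0$ and $\beta\ne0$, Proposition~\ref{P:FK} and Jensen's inequality give
\[
\E[u(t,x)^n]=\bE\Big[\exp\Big(\frac{\beta^2\lambda}2\sum_{i,j\le n}Q(X^i,X^j)\Big)\Big]\ge e^{cn^2}
\]
for some $c>0$, where the $X^i$ are independent Brownian paths from $(t,x)$. Thus Carleman's condition fails. The moments of $\CZ_\e$ involve \eqref{e:mgf} only at $a_1=\dots=a_m=\beta$, whereas sampling lets us use it for all real coefficients.
\end{remark}

Section~\ref{S:SPDE} contains the proof of Proposition~\ref{P:FK}. Section~\ref{S:Poisson} computes exponential moments of the energies of deterministic paths, and Section~\ref{S:conv} averages this computation over the paths to obtain Lemma~\ref{L:energy}. The two facts that we need about the transition kernel are proved in Appendix~\ref{S:HK}.

\section{The limiting SPDE}\label{S:SPDE}

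We use the mollification and the notion of solution of \cite[Section 2]{SSSX}, which follow \cite{HNS}. Only times in $[0,1]$ are relevant. The noise is the centered Gaussian family $\Xi(\phi)$, $\phi\in L^2([0,1]\times\R)$, with
\[
\E[\Xi(\phi)\Xi(\psi)]=\int\phi(s,y)\,\psi(r,z)\,p_{|s-r|}(y-z)\dd y\dd z\dd s\dd r .
\]
A field is \emph{adapted} if its values at time $t$ are measurable, up to null sets, with respect to the variables $\Xi(\phi)$ with $\phi$ supported in $[0,t]\times\R$. For $\eta=(\eta_1,\eta_2)\in(0,1]^2$, let
\begin{equation}\label{e:moll}
\Xi^\eta(s,y):=\Xi(\phi^\eta_{s,y}),\qquad\phi^\eta_{s,y}(r,z):=\eta_1^{-1}\1_{\{0\le s-r\le\eta_1\}}\,p_{\eta_2}(y-z),\quad (r,z)\in[0,1]\times\R .
\end{equation}
For fixed $\eta$, this Gaussian field has a bounded Lipschitz covariance. By Kolmogorov's criterion we may take it to be continuous.

\begin{definition}[Stratonovich integral]\label{D:int}
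Let $v$ be a jointly measurable random field that is almost surely integrable on $[0,t]\times\R$. We set
\[
\int_0^t\!\!\int_\R v(s,y)\,\Xi(s,y)\dd y\dd s:=\lim_{\eta\to0}\int_0^t\!\!\int_\R v(s,y)\,\Xi^\eta(s,y)\dd y\dd s
\]
whenever the limit exists in probability.
\end{definition}

\begin{definition}[Mild solution]
A jointly measurable adapted field $u$ is a mild Stratonovich solution of \eqref{spde} if, for each $(t,x)$, almost surely
\begin{equation}\label{e:mild}
u(t,x)=1+\beta\sqrt\lambda\int_0^t\!\!\int_\R p_{t-s}(x-y)\,u(s,y)\,\Xi(s,y)\dd y\dd s .
\end{equation}
The Picard iterates start from $u_0\equiv1$, and $u_n$ is the right-hand side of \eqref{e:mild} with $u_{n-1}$ in place of $u$.
\end{definition}

The next lemma and the construction of $I(X)$ are standard; compare \cite{HNS} and \cite[Proposition 2.3 and Lemma 2.7]{SSSX}. We include the proofs.

\begin{lemma}\label{L:cov}
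For distinct $s,r\in(0,1]$ and all $y,z\in\R$,
\[
0\le\E[\Xi^\eta(s,y)\Xi^\theta(r,z)]\le2|s-r|^{-1/2},\qquad\lim_{\eta,\theta\to0}\E[\Xi^\eta(s,y)\Xi^\theta(r,z)]=p_{|s-r|}(y-z).
\]
\end{lemma}

\begin{proof}
By the semigroup property of $p$, the covariance equals
\[
\int_0^1\!\!\int_0^1\1_{\{a\eta_1\le s,\ b\theta_1\le r\}}\;p_{|s-r-a\eta_1+b\theta_1|+\eta_2+\theta_2}(y-z)\dd a\dd b .
\]
This gives nonnegativity and the limit. For the upper bound, put $d=|s-r|$ and assume by symmetry that $\eta_1\ge\theta_1$. If $\eta_1\le d/2$, the integrand is at most $(\pi d)^{-1/2}$. If $\eta_1>d/2$, the integral over $a$ is at most
\[
\sup_{c\in\R}\int_0^1\big(2\pi|c-a\eta_1|\big)^{-1/2}\dd a=2(\pi\eta_1)^{-1/2}\le2d^{-1/2}.\qedhere
\]
\end{proof}

For a continuous path $X$ of length $t$ and for $s\le t$, write
\[
N^\eta_s(X):=\Xi^\eta(s,X_s),\qquad I^\eta_s(X):=\int_0^sN^\eta_r(X)\dd r,\qquad I^\eta(X):=I^\eta_t(X).
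\]
Fix continuous paths $X,X'$ and times $s,r>0$ in their respective domains. Lemma~\ref{L:cov} and dominated convergence show that the covariances
\begin{equation}\label{e:three}
\E[I^\eta_s(X)I^\theta_r(X')],\qquad\E[I^\eta_s(X)N^\theta_r(X')],\qquad\E[N^\eta_s(X)N^\theta_r(X')]
\end{equation}
converge as $\eta,\theta\to0$, where only the third requires $s\ne r$. They are bounded by $6$, $6$ and $2|s-r|^{-1/2}$ respectively, since $\int_0^12|v-r|^{-1/2}\dd v\le6$.

\begin{proof}[Proof of Proposition \ref{P:FK}(i)]
The first covariance in \eqref{e:three}, taken at the full lengths of the paths, tends to $Q(X,X')$. By bounded convergence, $\E\bE[I^\eta(X)I^\theta(X)]\to\bE[Q(X,X)]$ as $\eta,\theta\to0$. Hence $I^\eta(X)$ is Cauchy in $L^2(\P\otimes\bP)$, and its limit $I(X)$ is a measurable function of the noise and the path. Given $X^1,\dots,X^m$, the vector $(I^\eta(X^j))_{j\le m}$ is centered Gaussian, and its covariances tend to $Q(X^i,X^j)$. Passing to the limit in its conditional characteristic function proves the second assertion.
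\end{proof}

Let $f$ be a polynomial or a function of the form $f(a)=be^{ca}$. With $X$ the Brownian path from $(t,x)$, set
\[
U^\eta_f(t,x):=\bE[f(I^\eta(X))],\qquad U_f(t,x):=\bE[f(I(X))].
\]
Given $X$, the variable $I^\eta(X)$ is centered Gaussian with variance at most $6$. Thus $f(I^\eta(X))$ is bounded in $L^4(\P\otimes\bP)$, uniformly in $\eta,t,x$. It also converges in probability, so
\begin{equation}\label{e:fconv}
f(I^\eta(X))\to f(I(X))\ \text{ in }L^2(\P\otimes\bP),\qquad U_f^\eta(t,x)\to U_f(t,x)\ \text{ in }L^2(\P),
\end{equation}
with norms bounded uniformly in $\eta,t,x$. The fields $U^\eta_f$ are adapted and jointly measurable. Therefore $U_f$ has a version with both properties, which we use from now on. (Take the $\limsup$ of $U_f^\eta(t,x)$ along a sequence of $\eta$'s, chosen measurably in $(t,x)$, whose $k$-th term has $L^2$ error at most $2^{-k}$.)

Both \eqref{e:mild} and the Picard recursion come from the ordinary chain rule for $s\mapsto f(I^\eta_s(X))$, averaged over $X$. The argument is in the spirit of calculus by regularization \cite{RV}.

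\begin{lemma}[Chain rule]\label{L:chain}
For $f$ as above and each $(t,x)\in[0,1]\times\R$, almost surely
\[
U_f(t,x)=f(0)+\int_0^t\!\!\int_\R p_{t-s}(x-y)\,U_{f'}(s,y)\,\Xi(s,y)\dd y\dd s .
\]
\end{lemma}

\begin{proof}
Let $X$ be the Brownian path from $(t,x)$, and omit it from the notation. We claim that
\begin{equation}\label{e:J}
J^{\theta,\eta}:=\int_0^tf'(I^\theta_s)\,N^\eta_s\dd s\ \longrightarrow\ f(I)-f(0)\qquad\text{in }L^2(\P\otimes\bP)\text{ as }\theta,\eta\to0 .
\end{equation}
On the diagonal, $J^{\eta,\eta}=f(I^\eta)-f(0)$, which has this limit by \eqref{e:fconv}. So it is enough to show that $J^{\theta,\eta}$ is Cauchy. This follows if
\begin{equation}\label{e:JJ}
\E\bE\big[J^{\theta,\eta}J^{\theta',\eta'}\big]=\bE\int_0^t\!\!\int_0^t\E\big[f'(I^\theta_s)f'(I^{\theta'}_r)\,N^\eta_sN^{\eta'}_r\big]\dd r\dd s
\end{equation}
has a finite limit as $\theta,\eta,\theta',\eta'\to0$.

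Fix $X$ and distinct $s,r\in(0,t)$. Put $G=(I^\theta_s,I^{\theta'}_r)$, $N=N^\eta_s$, $N'=N^{\eta'}_r$ and $F(a,b)=f'(a)f'(b)$. Recall the integration by parts formula $\E[W_1h(W)]=\sum_i\E[W_1W_i]\,\E[\partial_ih(W)]$. It holds for any centered Gaussian vector $W$ and any smooth $h$ that grows at most exponentially together with its gradient. Applying it twice gives
\[
\E[F(G)NN']=\E[NN']\,\E[F(G)]+\sum_{i,j=1}^2\E[G_iN]\,\E[G_jN']\,\E[\partial_i\partial_jF(G)].
\]
The variances of $N$ and $N'$, which diverge, do not appear on the right. The expectations of $F(G)$ and $\partial_i\partial_jF(G)$ are continuous functions of the covariance matrix of $G$. The entries of this matrix and all the remaining factors are of the types listed in \eqref{e:three}. Hence the right-hand side converges, and it is bounded by $C_f|s-r|^{-1/2}$ with $C_f$ depending only on $f$. Dominated convergence in \eqref{e:JJ} now proves \eqref{e:J}.

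Next we average over $X$. For $s<t$, the variable $X_s$ has density $p_{t-s}(x-\cdot)$, and given $X_s=y$, the restriction of $X$ to $[0,s]$ is a Brownian path from $(s,y)$. By Fubini's theorem,
\[
\bE[J^{\theta,\eta}]=\int_0^t\!\!\int_\R p_{t-s}(x-y)\,U^\theta_{f'}(s,y)\,\Xi^\eta(s,y)\dd y\dd s .
\]
Let $K^\eta$ be the same integral with $U_{f'}$ in place of $U^\theta_{f'}$. For fixed $\eta$, the variance of $\Xi^\eta(s,y)$ is bounded. By the Cauchy--Schwarz inequality and \eqref{e:fconv}, these integrals are therefore absolutely convergent, and $\bE[J^{\theta,\eta}]\to K^\eta$ in $L^1(\P)$ as $\theta\to0$. Consequently
\[
\E\big|K^\eta-U_f(t,x)+f(0)\big|\le\limsup_{\theta\to0}\E\bE\big|J^{\theta,\eta}-f(I)+f(0)\big| ,
\]
and the right-hand side tends to $0$ as $\eta\to0$ by \eqref{e:J}. Finally, the integrability required in Definition~\ref{D:int} holds because $\E|U_{f'}(s,y)|$ is bounded.
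\end{proof}

\begin{proof}[Proof of Proposition \ref{P:FK}(ii)]
Let $\gamma=\beta\sqrt\lambda$. For $f(a)=e^{\gamma a}$ we have $U_f=u$ and $f'=\gamma f$, so Lemma~\ref{L:chain} is exactly \eqref{e:mild}. For $f_n(a)=\sum_{k=0}^n(\gamma a)^k/k!$ we have $f_n(0)=1$ and $f_n'=\gamma f_{n-1}$, so the lemma shows that $U_{f_n}$ is the $n$-th Picard iterate. Since $|f_n(I(X))|\le e^{|\gamma I(X)|}$, which is integrable by part (i) and \eqref{e:Q}, dominated convergence gives $U_{f_n}(t,x)\to u(t,x)$ in $L^1(\P)$.
\end{proof}

\section{Exponential moments for the Poisson random walks}\label{S:Poisson}

We now show that the energies of deterministic paths are nearly Gaussian, uniformly in the paths. Integrating out the Poisson field is a familiar step, used in \cite{GdH} and in \cite[Sections 4 and 5]{SSSX}. The calculation below extends that of \cite[Lemma 4.1]{SSSX} from continuous test functions to paths.

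For $s>0$ and $y\in\e\Z$, let $P^\e_s(y):=\e^{-1}\bP(\e S_{\e^{-2}s}=y)$. For $\e\Z$-valued paths, define $Q_\e(X,X')$ by the double integral in \eqref{e:Q} with $P^\e$ in place of $p$. Lemma~\ref{L:HK} gives $P^\e_s(y)\le s^{-1/2}$, and hence $0\le Q_\e\le8/3$.

\begin{lemma}[Energies of fixed paths]\label{L:Poisson}
Let $X^1,\dots,X^m$ be deterministic $\e\Z$-valued paths, let $a_1,\dots,a_m\in\R$, and put $A=\sum_j|a_j|$. If $4A\sqrt\e\le1$, then
\[
\Big|\log\E\Big[e^{\sum_ja_jH_\e(X^j)}\Big]-\frac\lambda2\sum_{i,j}a_ia_jQ_\e(X^i,X^j)\Big|\le8\lambda A^3\sqrt\e .
\]
\end{lemma}

\begin{proof}
The trajectories $Y^{y,i}$ form a Poisson point process $\Gamma$ with intensity $\mu=\lambda\sum_{y\in\Z}\bP_{(0,y)}$. Campbell's formula \cite[Section 3.2]{Kingman} states that, for bounded $\mu$-integrable $L$,
\begin{equation}\label{e:Campbell}
\log\E\Big[\exp\Big(\sum_{Y\in\Gamma}L(Y)-\mu(L)\Big)\Big]=\mu(e^L-1-L)=\sum_{k\ge2}\frac{\mu(L^k)}{k!}.
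\end{equation}
The walk is symmetric and preserves the counting measure on $\Z$. So for $k\ge1$, $0\le s_1<\dots<s_k\le1$ and $y_1,\dots,y_k\in\e\Z$, the Markov property gives
\begin{equation}\label{e:mu}
\mu\big(\e Y_{\e^{-2}(1-s_i)}=y_i\text{ for all }i\le k\big)=\lambda\,\e^{k-1}\prod_{i=2}^kP^\e_{s_i-s_{i-1}}(y_i-y_{i-1}).
\end{equation}

Let $t_j$ be the length of $X^j$, and define
\[
L_j(Y):=\e^{-1/2}\int_0^{t_j}\1_{\{\e Y_{\e^{-2}(1-s)}=X^j_s\}}\dd s,\qquad L:=\sum_ja_jL_j .
\]
Each $L_j$ is bounded, and $\mu(L_j)=\lambda\e^{-1/2}t_j$ by \eqref{e:mu} with $k=1$. Therefore
\[
\sum_{Y\in\Gamma}L(Y)-\mu(L)=\sum_ja_jH_\e(X^j).
\]
By \eqref{e:mu} with $k=2$, we have $\mu(L_iL_j)=\lambda Q_\e(X^i,X^j)$. The term $k=2$ of \eqref{e:Campbell} is thus the quadratic form in the statement.

For $k\ge3$, order the $k$ time variables and use \eqref{e:mu} with $P^\e_s\le s^{-1/2}$. This gives
\[
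\frac{\mu(L_j^k)}{k!}\le\lambda\,\e^{\frac k2-1}\int_{0<s_1<\dots<s_k<1}\ \prod_{i=2}^k(s_i-s_{i-1})^{-1/2}\dd s_1\cdots\dd s_k\le\lambda\,\e^{\frac k2-1}\,2^{k-1}.
\]
By Minkowski's inequality, $\mu(|L|^k)\le A^k\max_j\mu(L_j^k)$. Since $2A\sqrt\e\le1/2$, we conclude that
\[
\sum_{k\ge3}\frac{\mu(|L|^k)}{k!}\le\frac\lambda{2\e}\sum_{k\ge3}(2A\sqrt\e)^k\le8\lambda A^3\sqrt\e .\qedhere
\]
\end{proof}

\section{Convergence of finitely many energies}\label{S:conv}

\begin{proof}[Proof of Lemma \ref{L:energy}]
The error in Lemma~\ref{L:Poisson} does not depend on the paths. Conditioning on them, we obtain
\begin{equation}\label{e:annealed}
\E\bE\Big[e^{\sum_ja_jH_\e(X^{\e,j})}\Big]=e^{O(\sqrt\e)}\,\bE\Big[\exp\Big(\frac\lambda2\sum_{i,j}a_ia_jQ_\e(X^{\e,i},X^{\e,j})\Big)\Big].
\end{equation}

Fix any sequence $\e\downarrow0$. By Donsker's theorem, $(\e S_{\e^{-2}s})_{s\in[0,1]}$ converges in law to Brownian motion in the Skorokhod space. The limit is continuous, so Skorokhod's representation theorem \cite[Theorem 6.7]{Billingsley} lets us couple the families $(X^{\e,j})_{j\le m}$ in such a way that almost surely $X^{\e,j}\to X^{0,j}$ uniformly for every $j$. On this event, Lemma~\ref{L:HK} gives
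\[
P^\e_{|s-r|}(X^{\e,i}_s-X^{\e,j}_r)\longrightarrow p_{|s-r|}(X^{0,i}_s-X^{0,j}_r)\qquad\text{for all }s\ne r,
\]
and the left-hand side is at most $|s-r|^{-1/2}$. By dominated convergence, $Q_\e(X^{\e,i},X^{\e,j})\to Q(X^{0,i},X^{0,j})$ almost surely. As $0\le Q_\e\le8/3$, the quantity \eqref{e:annealed} converges to the finite limit
\[
\bE\Big[\exp\Big(\frac\lambda2\sum_{i,j}a_ia_jQ(X^{0,i},X^{0,j})\Big)\Big]=\E\bE\Big[e^{\sum_ja_jH_0(X^{0,j})}\Big],
\]
where the equality follows from Proposition~\ref{P:FK}(i). This proves \eqref{e:mgf}.

If the moment generating functions of random vectors converge everywhere to the finite moment generating function of another random vector, then the vectors converge to it in law. This is the theorem of Curtiss \cite{Curtiss} combined with the Cram\'er--Wold device, and it gives the last assertion of the lemma.
\end{proof}

\appendix

\section{Heat kernel estimates}\label{S:HK}

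For completeness, we prove the classical local limit theorem in the form used above.

\begin{lemma}\label{L:HK}
Let $s>0$. Then $P^\e_s(y)\le s^{-1/2}$ for all $\e>0$ and $y\in\e\Z$. If $y_\e\in\e\Z$ and $y_\e\to y$ as $\e\downarrow0$, then $P^\e_s(y_\e)\to p_s(y)$.
\end{lemma}

\begin{proof}
Since $\bE[e^{ivS_t}]=e^{-t(1-\cos v)}$, Fourier inversion gives
\[
P^\e_s(y)=\frac1{2\pi}\int_{-\pi/\e}^{\pi/\e}e^{-ivy}\,e^{-s\e^{-2}(1-\cos\e v)}\dd v,\qquad y\in\e\Z .
\]
We have $1-\cos w\ge2w^2/\pi^2$ for $|w|\le\pi$, so the integrand has modulus at most $e^{-2sv^2/\pi^2}$. Integrating this bound yields $P^\e_s(y)\le(\pi/8)^{1/2}s^{-1/2}\le s^{-1/2}$. With the same bound, dominated convergence gives
\[
P^\e_s(y_\e)\longrightarrow\frac1{2\pi}\int_\R e^{-ivy}e^{-sv^2/2}\dd v=p_s(y).\qedhere
\]
\end{proof}

\end{document}
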